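# A short proof of existence and input-to-state stability for a nonlinear ODE–PDE system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dashkovskiy, Kapustyan and Slynko proved global existence and input-to-state stability (ISS) for a reaction–diffusion equation with boundary disturbances, coupled to a possibly unstable nonlinear ODE. We give short, self-contained proofs of both theorems. Existence needs neither their Lyapunov functional nor monotonicity of the reaction term. Stability follows from one inequality in which the disturbance appears linearly. This removes the smoothness assumptions on the nonlinearities and improves the ISS gain from polynomial to linear.

## 1. The problem and the results

Let $I=(0,l)$ and $I_T=I\times(0,T)$. We write $|\cdot|$ for the Euclidean norm, $\|h\|_p$ for the $L^p(I)$ norm of $|h|$, and $\|h\|=\|h\|_2$. We put $\langle h,k\rangle=\int_I hk\,dz$, which is a vector if one factor is vector-valued. Fix $r>2$ and let $r'=r/(r-1)$.

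Consider the system

$$
\begin{gathered}
u_t=a^2u_{zz}+f(u)+B(z)^\top x,\qquad \dot x=Cx+X(x)+\langle D,u\rangle,\\
u(0,t)=d_1(t),\quad u(l,t)=d_2(t),\qquad u(\cdot,0)=\varphi\in L^2(I),\quad x(0)=x_0\in\mathbb R^n .
\end{gathered}\tag{1}
$$

Here $a>0$, $C\in\mathbb R^{n\times n}$ and $B,D\in L^2(I;\mathbb R^n)$. The disturbances $d_i$ are bounded and Lipschitz on $[0,\infty)$, with $d_i(0)=0$. Put $d=\max_i\sup_t|d_i(t)|$.

As in [1], a *weak solution* on $[0,T]$ is a pair

$$u\in L^2(0,T;H^1)\cap L^r(I_T)\cap C([0,T];L^2),\qquad x\in C([0,T];\mathbb R^n)$$

that satisfies (1), with the PDE understood in distributions and the boundary conditions holding for almost every $t$. The ODE then gives $x\in C^1$.

### Hypotheses

**(H1) Growth and sign.** The maps $f$ and $X$ are continuous. There are $\sigma\in\mathbb R$, $\alpha,L,\zeta>0$ and a symmetric positive definite matrix $P$ such that

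$$sf(s)\le\sigma s^2-\alpha|s|^r,\qquad |f(s)|\le L|s|+\zeta|s|^{r-1},\qquad x^\top PX(x)\le0 .$$

**(H2) Lyapunov conditions.** There is $Q\in(H^2\cap H^1_0)(I;\mathbb R^n)$ with

$$a^2Q''+C^\top Q+B+PD=0\tag{2}$$

such that the following hold.

(a) $\|Q\|^2<\lambda_{\min}(P)$.

(b) The matrix $\Xi=\begin{pmatrix}\omega&-L\|Q\|\\-L\|Q\|&\lambda_{\min}(\Omega)\end{pmatrix}$ is positive definite, where

$$\omega=2\Big(\frac{\pi^2a^2}{l^2}-\|D\|\|Q\|-\sigma\Big),\qquad \Omega=-C^\top P-PC-\int_I(QB^\top+BQ^\top)\,dz .$$

(c) There are $\delta_1,\delta_2,\tau>0$ with $x^\top PX(x)\le-\delta_1|x|^r$, $|X(x)|\le\delta_2|x|^{r-1}$, and

$$
\begin{aligned}
c_1&:=\delta_1-\frac{\zeta\|Q\|_1}{r}\tau^{r}-\frac{\delta_2\|Q\|}{r'}\tau^{r'}>0,\\
c_2&:=\alpha-\frac{\zeta\|Q\|_\infty}{r'}\tau^{-r'}-\frac{\delta_2\|Q\|\,l^{r/2-1}}{r}\tau^{-r}>0 .
\end{aligned}
$$

**(H3) Smoothness.** We have $r\ge3$, $X\in C^1$ and $f=f_0+f_1$. Here $f_0$ is $L$-Lipschitz with $f_0(0)=0$, and $f_1\in C^1$ satisfies $|f_1(s)|\le\zeta|s|^{r-1}$ and $|f_1'(s)|\le c_0(1+|s|^{r-2})$.

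**(H4) Monotonicity.** $f_1'(s)<0$ for $s\neq0$.

### What was known

Dashkovskiy, Kapustyan and Slynko [1] prove two main results. Numbering and comparisons refer to the arXiv text, the only version I have consulted.

* **Theorem 5.1 of [1].** Under (H1)–(H4), a weak solution exists for every $T>0$. Their Corollary 5.6 adds uniqueness.
* **Theorem 5.3 of [1].** Under (H1)–(H3), if solutions exist, the system is ISS. The estimate obtained has exponential decay and a gain of order $d+d^{r-1}$.

In their notation $r=2q$ and $Q=P_{12}$. Condition (a) says that their matrix $\Pi_1$ is positive definite. Condition (b) is their conditions 3) and 4), in which $Q$ is written through a Green function. Their condition 5) is $\tau_2<\tau_1$, where $\tau_i$ is the zero of $c_i$ as a function of $\tau$. Any $\tau\in(\tau_2,\tau_1)$ then gives $c_1,c_2>0$.

The norm $\|Q\|_\infty=\sup_z|Q(z)|$ is the one used in the proofs of [1], although the notation section there defines norms componentwise. The appendix shows that the stability theorem is false under the componentwise reading. The distinction does not affect existence.

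Related later work treats attractors of PDE–ODE systems [2] and abstract couplings with an unstable subsystem [3]. Methods for boundary disturbances are surveyed in [4]. I know of no other proof of the two theorems above.

### What is new

**Theorem 1.** *Under (H1) alone, (1) has a weak solution defined for all $t\ge0$. It is unique if, in addition, $X$ is locally Lipschitz and $f(s)-\Lambda s$ is nonincreasing for some $\Lambda$.*

**Theorem 2.** *Under (H1) and (H2), there are $M,\theta>0$, independent of $\varphi,x_0,d_1,d_2,T$, such that every weak solution on $[0,T]$ satisfies*

$$\rho(t)\le M\big(e^{-\theta t}\rho(0)+d\big),\qquad\text{where }\ \rho=(\|u\|^2+|x|^2)^{1/2}.$$

Hypotheses (H3) and (H4) imply the uniqueness condition with $\Lambda=L$. So these theorems contain all three results quoted above, and existence no longer has to be assumed in the stability theorem.

The main contribution is the shorter proofs, which rest on two observations.

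1. **Existence needs bounds only on finite time intervals.** In [1, Appendix A] the Lyapunov functional is applied to Galerkin approximations. This produces projection errors, requires uniform convergence of the sine series of $Q$, and involves three tuning parameters. The limit is then taken using weak compactness, the Aubin–Lions theorem and Minty's monotonicity argument. We use none of these. The plain energy gives the bounds, and the approximations converge strongly.

2. **The dissipation should be measured at the true state.** As in [1], we write $u=v+w$, where $w$ carries the boundary data. In [1] the dissipation is measured at $v$, which forces a nonlinear perturbation analysis of $f(v+w)-f(v)$. We measure it at $u$. The whole disturbance then reduces to a single pairing $\langle R,w\rangle$.

The Lyapunov functional and equation (2) are due to [1]. The splitting by a maximum principle appears earlier in [5]. Galerkin limits by mode-wise compactness and almost everywhere convergence are classical [6, 7]. So are energy identities like Lemma 4 [8] and the threshold argument that ends Section 4 [9]. We prove what we need from these methods, using only textbook real analysis, basic Sobolev space facts and Peano's existence theorem.

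## 2. Two facts about the linear heat equation

Let $e_j=\sqrt{2/l}\,\sin(j\pi z/l)$ and $\lambda_j=(aj\pi/l)^2$. Recall that $h\in L^2$ lies in $H_0^1$ exactly when $\sum\lambda_j\langle h,e_j\rangle^2$ is finite. This sum then equals $a^2\|h'\|^2$. In particular, $a^2\|h'\|^2\ge\lambda_1\|h\|^2$.

**Lemma 3.** *There is a continuous function $w\in L^\infty(0,\infty;H^2)$ with*

$$w_t=a^2w_{zz},\quad w(0,t)=d_1(t),\quad w(l,t)=d_2(t),\quad w(\cdot,0)=0,\quad |w|\le d .$$

*Proof.* Let $\chi=(1-z/l)d_1+(z/l)d_2$, and solve $\dot b_j=-\lambda_jb_j-\langle\chi_t,e_j\rangle$ with $b_j(0)=0$. Since $\langle\chi_t,e_j\rangle=O(1/j)$ uniformly in $t$, both $\lambda_jb_j$ and $\dot b_j$ are $O(1/j)$. Hence $w=\chi+\sum b_je_j$ has the stated regularity and solves the problem.

Test the equation with $h=(\pm w-d)_+\in H^1_0$. This gives $\frac{d}{dt}\|h\|^2=-2a^2\|h_z\|^2\le0$. Since $h(\cdot,0)=0$, we get $h=0$. ∎

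For $g\in L^{r'}(I_T)$, consider

$$v_t=a^2v_{zz}+g,\qquad v(0)=\varphi,\qquad v\in W:=L^2(0,T;H_0^1)\cap C([0,T];L^2).\tag{3}$$

For $v\in W$, this is equivalent to

$$\langle v(t),\psi\rangle=\langle\varphi,\psi\rangle+\int_0^t\big(a^2\langle v,\psi''\rangle+\langle g,\psi\rangle\big)\,ds\tag{4}$$

for all $\psi\in H^2\cap H_0^1$, and it suffices to check $\psi=e_j$. Indeed, $\langle v,\psi''\rangle=-\langle v_z,\psi'\rangle$ and $H_0^1\subset L^\infty$, so both sides are continuous in $\psi$ for the $H_0^1$ norm. Both $C_c^\infty(I)$ and the span of the $e_j$ are dense in $H_0^1$.

By Lemma 3, the requirements on $u$ in a weak solution say exactly that $v=u-w$ lies in $L^r(I_T)$ and solves (3) with $g=f(u)+B^\top x$. This $g$ lies in $L^{r'}(I_T)$ by (H1), since $r'<2$.

**Lemma 4.** *Let $v\in L^r(I_T)$ and $g\in L^{r'}(I_T)$ satisfy (4) for every $\psi=e_j$ and almost every $t$. After a change on a null set of times, $v$ lies in $W$, solves (3), and satisfies*

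$$\|v(t)\|^2+2a^2\int_0^t\|v_z\|^2ds=\|\varphi\|^2+2\int_0^t\langle g,v\rangle\,ds\qquad(0\le t\le T).\tag{5}$$

*Proof.* Let $v_j(t)$ be the right side of (4) for $\psi=e_j$. It is absolutely continuous, and almost everywhere $v_j=\langle v,e_j\rangle$ and $\dot v_j=-\lambda_jv_j+\langle g,e_j\rangle$.

Put $\mu_j=(1-j/N)_+$ and $F_Nh=\sum\mu_j\langle h,e_j\rangle e_j$. Multiply the equation for $v_j$ by $2\mu_jv_j$, sum and integrate:

$$\sum\mu_jv_j(t)^2+2\int_0^t\sum\mu_j\lambda_jv_j^2\,ds=\sum\mu_j\langle\varphi,e_j\rangle^2+2\int_0^t\langle g,F_Nv\rangle\,ds .$$

Fejér's theorem [10, Ch. I, §2], applied to odd periodic extensions, says that $\|F_Nh\|_r\le\|h\|_r$ and $F_Nh\to h$ in $L^r$ for $h\in L^r$. Let $N\to\infty$, using monotone convergence in the sums and dominated convergence in the last integral.

The limit is finite. So the representative $v(t)=\sum v_j(t)e_j$ lies in $L^2$ for every $t$, belongs to $L^2(0,T;H_0^1)$, and satisfies (5). Its coefficients are continuous, and by (5) so is its norm. Hence it is continuous in $L^2$, and (4) gives (3). ∎

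## 3. Proof of Theorem 1

In this section constants may depend on the data, but not on $N$.

**Bounds.** Put $v^N=\sum_{j\le N}v_j^N(t)e_j$, $u^N=v^N+w$ and $g^N=f(u^N)+B^\top x^N$. By Peano's theorem, the system

$$\dot v_j^N=-\lambda_jv_j^N+\langle g^N,e_j\rangle\quad(j\le N),\qquad \dot x^N=Cx^N+X(x^N)+\langle D,u^N\rangle\tag{6}$$

has a maximal solution with $v_j^N(0)=\langle\varphi,e_j\rangle$ and $x^N(0)=x_0$. Set $v_j^N=0$ for $j>N$.

Since $|w|\le d$ and $r>2$, hypothesis (H1) gives the pointwise bound

$$v^Nf(u^N)\le u^Nf(u^N)+d\,|f(u^N)|\le K_0-\tfrac\alpha2|u^N|^r .$$

Let $E=\|v^N\|^2+(x^N)^\top Px^N$. In $\dot E$, the term containing $X$ is nonpositive, and the terms containing $B,C,D$ are at most a constant times $1+E$. Therefore

$$\dot E+2\sum_j\lambda_j(v_j^N)^2+\alpha\|u^N\|_r^r\le K_1(1+E).$$

By Gronwall's inequality the solution of (6) is global, and for every $T$

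$$\sup_{[0,T]}E+\int_0^T\Big(\sum_j\lambda_j(v_j^N)^2+\|u^N\|_r^r\Big)dt\le K_T.\tag{7}$$

**Convergence.** By (7) and (H1), $g^N$ is bounded in $L^{r'}(I_T)$. By (6), $\dot x^N$ and, for each fixed $j$, $\dot v_j^N$ are then bounded in $L^{r'}(0,T)$. So $x^N$ and $v_j^N$ are bounded and, by Hölder's inequality, equicontinuous.

The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which $x^N$ and every $v_j^N$ converge uniformly on every $[0,T]$. The high modes are uniformly small by (7):

$$\int_0^T\sum_{j>J}(v_j^N)^2\,dt\le K_T/\lambda_J .$$

Hence $v^N$ converges in every $L^2(I_T)$ and, along a further subsequence, almost everywhere.

Call the limits $v$ and $x$, and put $u=v+w$ and $g=f(u)+B^\top x$. Fatou's lemma gives $u,v\in L^r(I_T)$, so $g\in L^{r'}(I_T)$. The functions $g^N$ converge to $g$ almost everywhere and are bounded in $L^{r'}(I_T)$ with $r'>1$. By Vitali's theorem they converge to $g$ in $L^1(I_T)$.

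**The limit.** Integrate (6) in time and let $N\to\infty$. We obtain the integral form of the ODE in (1), and (4) for every $e_j$ and almost every $t$. By Lemma 4, $(u,x)$ is a weak solution on every $[0,T]$.

**Uniqueness.** Let $(\bar u,\bar x)$ be the difference of two weak solutions $(u_1,x_1)$ and $(u_2,x_2)$ on $[0,T]$. Under the extra assumptions, $(f(u_1)-f(u_2))\bar u\le\Lambda\bar u^2$, and $X$ is Lipschitz on a ball containing both $x_i([0,T])$. Lemma 4, applied to $\bar u$, and the ODE give

$$\tfrac{d}{dt}\big(\|\bar u\|^2+|\bar x|^2\big)\le K_2\big(\|\bar u\|^2+|\bar x|^2\big).$$

Gronwall's inequality gives $\bar u=0$ and $\bar x=0$. ∎

## 4. Proof of Theorem 2

In this section constants do not depend on $\varphi,x_0,d_1,d_2,T$. Let $(u,x)$ be any weak solution, and put

$$v=u-w,\qquad V=\|v\|^2+2x^\top\langle Q,v\rangle+x^\top Px,\qquad m=(\|u\|_r^r+|x|^r)^{1/r}.$$

**Step 1: the disturbance enters linearly.** Apply (5), and apply (4) to the components of $Q$. These show that $V$ is absolutely continuous and that, almost everywhere,

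$$\tfrac12\dot V=-a^2\|v_z\|^2+a^2x^\top\langle Q'',v\rangle+\langle f(u)+B^\top x,\;v+Q^\top x\rangle+\dot x^\top\big(Px+\langle Q,v\rangle\big).$$

The first term is at most $-\lambda_1\|v\|^2\le-\lambda_1\|u\|^2+2\lambda_1\langle u,w\rangle$. In the other terms, substitute $v=u-w$ and the ODE for $\dot x$. The terms bilinear in $(x,u)$ add up to

$$x^\top\langle a^2Q''+B+C^\top Q+PD,\;u\rangle,$$

which vanishes by (2). The terms quadratic in $x$ add up to $-\frac12x^\top\Omega x$. Using (2) once more to collect the terms in $w$, we get

$$\tfrac12\dot V\le\Phi+\langle R,w\rangle,\tag{8}$$

where $\Phi$ and $R$ depend only on $(u,x)$:

$$
\begin{aligned}
\Phi&=-\lambda_1\|u\|^2+\langle D,u\rangle^\top\langle Q,u\rangle-\tfrac12x^\top\Omega x+\langle f(u),u+Q^\top x\rangle+X(x)^\top\big(Px+\langle Q,u\rangle\big),\\
R&=2\lambda_1u-f(u)+x^\top PD-Q^\top\big(X(x)+\langle D,u\rangle\big).
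\end{aligned}
$$

**Step 2: dissipation.** Insert the bounds on $f$ and $X$, and group the terms by degree:

$$
\begin{aligned}
\Phi\le{}&-\tfrac\omega2\|u\|^2+L\|Q\|\|u\||x|-\tfrac12\lambda_{\min}(\Omega)|x|^2\\
&-\alpha\|u\|_r^r-\delta_1|x|^r+\zeta\int_I|Q|\,|x|\,|u|^{r-1}dz+\delta_2\|Q\|\,|x|^{r-1}\|u\|.
\end{aligned}
$$

The first line is at most $-\frac12\lambda_{\min}(\Xi)\rho^2$. Young's inequality and the Hölder bound $\|u\|^r\le l^{r/2-1}\|u\|_r^r$ give

$$|x||u|^{r-1}\le\frac{\tau^r}{r}|x|^r+\frac{\tau^{-r'}}{r'}|u|^r,\qquad |x|^{r-1}\|u\|\le\frac{\tau^{r'}}{r'}|x|^r+\frac{\tau^{-r}l^{r/2-1}}{r}\|u\|_r^r .$$

So the second line is at most $-c_1|x|^r-c_2\|u\|_r^r$. With $c=\min\{\frac12\lambda_{\min}(\Xi),c_1,c_2\}>0$, we obtain

$$\Phi\le-c(\rho^2+m^r).\tag{9}$$

**Step 3: conclusion.** There is $K\ge1$ such that

$$\|R\|_1\le K(\rho+m^{r-1}),\qquad \rho\le Km,\qquad \sqrt V\le K(\rho+d),\qquad \rho\le K(\sqrt V+d).\tag{10}$$

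The first two bounds follow from the growth conditions and Hölder's inequality. The last two hold because $V$ is comparable to $\|v\|^2+|x|^2$ by (H2a), and $\|u-v\|\le\sqrt l\,d$.

Since $|w|\le d$, inequalities (8)–(10) give

$$\tfrac12\dot V\le-\rho\,(c\rho-Kd)-m^{r-1}(cm-Kd).\tag{11}$$

Put $\gamma=\max\{1,2K^2/c\}$ and $b=K^2(\gamma+1)^2d^2$. Whenever $V>b$, (10) gives $\rho>\gamma d$, and hence

$$Kd\le\frac{c\rho}{2K}\le\frac c2\min\{\rho,m\},\qquad V\le4K^2\rho^2 .$$

At almost all such times, (11) yields $\dot V\le-c\rho^2\le-2\theta V$, where $\theta=c/(8K^2)$.

Thus $\frac{d}{dt}(V-b)_+\le-2\theta(V-b)_+$ almost everywhere, and so $V(t)\le b+e^{-2\theta t}V(0)$. By (10),

$$\rho(t)\le K^2e^{-\theta t}\rho(0)+K^2(\gamma+3)\,d .\qquad∎$$

## Appendix. The componentwise reading of the norms fails

This example is not used in the proofs. It shows that the stability theorem becomes false if $\|Q\|_1$ and $\|Q\|_\infty$ in (H2c) are replaced by $\sum_k\|Q_k\|_1$ and $\max_k\|Q_k\|_\infty$.

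Take $n=64$, $l=\pi$, $a=1$, $r=4$, $P=\mathrm{Id}$, and the unit vector $\nu=\frac18(1,\dots,1)^\top$. For small $\varepsilon>0$, put

$$
\begin{gathered}
f(s)=-s^3,\qquad X(x)=-\delta|x|^2x,\qquad \delta=\varepsilon^4\big(8-\tfrac{19\pi}{8}+12\pi\varepsilon^2\big),\\
C=(1+8\varepsilon^2)\nu\nu^\top-\mathrm{Id},\qquad B=\varepsilon(\sin z+\sin^3z)\,\nu,\\
Q=-3\varepsilon\sin z\;\nu,\qquad D=(1-8\varepsilon^2)Q-B .
\end{gathered}
$$

Then (2), (H1), (H3) and (H4) hold with $f_0=0$, $\sigma=0$, $\alpha=\zeta=1$ and $L=\varepsilon$.

We have $\|Q\|=O(\varepsilon)$ and $\omega=2-O(\varepsilon^2)$. The eigenvalues of $\Omega$ are $2$ and $(\frac{21\pi}4-16)\varepsilon^2>0$. So (H2a) and (H2b) hold for small $\varepsilon$.

The componentwise norms of $Q$ are $48\varepsilon$ and $3\varepsilon/8$. With these values, $\delta_1=\delta_2=\delta$ and $\tau^{4/3}=\varepsilon/3$, we find

$$c_1=\varepsilon^4\big(8-\tfrac{19\pi}8-\tfrac49+O(\varepsilon^2)\big)>0,\qquad c_2=1-\tfrac{27}{32}+O(\varepsilon^2)>0 .$$

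However, $\langle D,\sin\rangle=\varepsilon\big(12\pi\varepsilon^2-\frac{19\pi}8\big)\nu$. Substitution shows that $u=\sin z$, $x=\nu/\varepsilon$ is a nonzero stationary solution of (1) with $d=0$. The system is therefore not ISS.
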